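\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\id}{\operatorname{id}}

\title{The Baum--Connes conjecture, Farrell--Hsiang groups\\ and almost invariant homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
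\maketitle
\setcounter{section}{-1}

\section{Preface}

Indices of equivariant elliptic operators live in the $K$-theory of reduced crossed products $A\rtimes_r G$, and these groups are difficult to compute directly. Assembly maps attempt to reduce the computation to subgroups of $G$. The construction of Davis and L\"uck \cite{DL} associates to a discrete group $G$ and a $G$-$C^*$-algebra $A$ a $G$-homology theory $H_*^G(-;A)$ whose value on $G/L$ is $K_*(A\rtimes_r L)$. If $\calf$ is a family of subgroups, collapsing its classifying space to a point gives the assembly map
\[
\operatorname{A}_\calf\colon H_*^G(E_\calf G;A)\longrightarrow H_*^G(\mathrm{pt};A)=K_*(A\rtimes_r G).
\]
The Baum--Connes conjecture with respect to $\calf$ asserts that this map is bijective for every $A$. For the family of finite subgroups this is the usual conjecture with coefficients \cite{HP,Kranz}, which holds for groups with the Haagerup property \cite{HK}, though not for all groups \cite{HLS}.

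Farrell and Hsiang \cite{FH} discovered that induction theorems for finite quotients can be combined with contracting maps to prove vanishing results in algebraic $K$-theory. Bartels and L\"uck \cite{BL} turned this into a criterion for the Farrell--Jones conjecture, and Lenhardt \cite{Len} carried the criterion over to topological $K$-theory. It involves the elementary groups, that is, the products of a finite cyclic group and a group of prime power order.

\begin{definition*}
A group $G$ with a word metric $d_G$ is a \emph{Farrell--Hsiang group} with respect to $\calf$ if, for some $N$, the following data exist for every $n\geq1$:
\begin{enumerate}
\item an epimorphism $\alpha_n\colon G\to F_n$ onto a finite group;
\item for each preimage $H=\alpha_n^{-1}(C)$ of an elementary subgroup $C\subset F_n$, a simplicial $H$-complex $E_H$ of dimension at most $N$ with isotropy in $\calf$, and an $H$-map $f_H\colon G\to E_H$ such that
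\[
d_G(g,g')\leq n\quad\Longrightarrow\quad d^1(f_H(g),f_H(g'))\leq 1/n .
\]
\end{enumerate}
\end{definition*}

We give a short proof of the main result of \cite{Len}.

\begin{thm*}
Let $G$ be a Farrell--Hsiang group with respect to $\calf$. Then $\operatorname{A}_\calf$ is an isomorphism for every $G$-$C^*$-algebra $A$.
\end{thm*}

The only earlier proof we know is the one in \cite{Len}. It develops the $K$-theory of controlled $C^*$-categories, identifies the fibre of the assembly map with the $K$-theory of one of them, constructs a transfer into a product of such categories, and proves a stability theorem for this product. We need none of these steps. Apart from standard properties of crossed products and of $H^G_*$, we use only Bott periodicity and Brauer's induction theorem.

The idea is as follows. We write down an equivariant $*$-homomorphism $j\colon C_0((0,1))\to P$ which has one null-homotopy for each point of a $G$-set with isotropy in $\calf$. For formal reasons, the theorem follows once some tensor power $j^{\otimes m}$ induces zero on the $K$-theory of crossed products by $G$. In $j^{\otimes m}$ we can run $m$ of the null-homotopies side by side, and it is enough that one of them reaches its end. A point of a simplicial complex of dimension less than $m$ tells us which ones to run, and how far. The maps $f_H$ therefore produce almost invariant null-homotopies of $j^{\otimes m}$. For a given $K$-theory class, these are as good as invariant ones.

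Several ingredients are borrowed. The use of induction theorems is that of \cite{FH,BL,Len}. Iterating a change of coefficients which vanishes on all subgroups in $\calf$ is the phantom tower of Meyer and Nest \cite{MN,Meyer}. For compact groups, Arano and Kubota \cite{AK} relate such towers to Milnor's join construction, and the join is also the picture behind our null-homotopy. Compressing a unitary by a projection which almost commutes with it is familiar from asymptotic morphisms \cite{CH}. Guentner, Willett and Yu pass from almost equivariant maps into simplicial complexes to almost invariant partitions of unity in \cite{GWY1}; their proof of the conjecture for actions of finite dynamical complexity \cite{GWY2} uses controlled $K$-theory. What appears to be new here is the null-homotopy of Section~\ref{sec:null} and its use in place of control.

\subsection*{Notation and conventions}

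Families of subgroups are nonempty and closed under conjugation and passage to subgroups. Subgroups act on $G$ by left multiplication, which preserves $d_G$. A point $y$ of a simplicial complex is given by its barycentric coordinates $y(u)$, and $d^1(y,y')=\sum_u|y(u)-y'(u)|$. Conditions on isotropy refer to all points, so they apply to the setwise stabilizers of simplices.

Our $C^*$-algebras need not be unital or separable, and $B^+$ is $B$ with a unit adjoined. Tensor products are minimal and carry the diagonal action. We put $S=C_0((0,1))$, with the trivial action. The algebra $B\rtimes_r G$ is the closed span of the elements $bu_g$.

An extension of $G$-$C^*$-algebras is \emph{semisplit} if it has an equivariant, completely positive, contractive section. Tensor products and reduced crossed products preserve inclusions and semisplit extensions, and a tensor factor with trivial action can be pulled out of a crossed product. If $G$ acts on the compact operators $\calk(W)$ by conjugation with a unitary representation $\rho$, there is an isomorphism
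\begin{equation}\label{untwist}
(\calk(W)\otimes B)\rtimes_r G\cong\calk(W)\otimes(B\rtimes_r G),\qquad (T\otimes b)u_g\mapsto T\rho(g)\otimes bu_g .
\end{equation}
See \cite[Section 4.1]{BO} for background.

\subsection*{Organization}

Section~\ref{sec:hom} recalls the homology theory and Section~\ref{sec:swan} the representation theory. Section~\ref{sec:core} reduces the theorem to a nilpotence statement. Section~\ref{sec:null} constructs the null-homotopy, and Section~\ref{sec:nil} uses it to prove that statement. Section~\ref{sec:rat} obtains the rational and local versions of the theorem by the same argument.

\section{The equivariant homology theory}\label{sec:hom}

This section is standard and does not involve the Farrell--Hsiang condition.

\subsection{The Davis--L\"uck construction}

For a $G$-$C^*$-algebra $B$ and a $G$-set $Z$, let $B[Z]$ be the $C^*$-category with object set $Z$ in which the morphisms from $z$ to $z'$ form the closed span of
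\[
\{bu_g\mid b\in B,\ gz=z'\}\subset B\rtimes_r G .
\]
It is functorial in $B$ and $Z$. Let $\bK_B(Z)$ be its $K$-theory spectrum.

We use the following properties of the $K$-theory of possibly non-unital $C^*$-categories \cite{Joachim,BE}. On $C^*$-algebras, viewed as categories with one object, it is the usual $K$-theory spectrum, which takes extensions to fibre sequences. The $K$-groups of a $C^*$-category $\mathcal C$ are those of the $C^*$-algebra obtained by completing $\bigoplus_{x,y}\mathcal C(x,y)$, naturally for functors which are injective on objects.

For $B[Z]$ this algebra is $\bigoplus_z\calk(\ell^2(Gz))\otimes(B\rtimes_r G_z)$, with $z$ running through representatives of the orbits. So the inclusions of the endomorphism algebras induce an isomorphism
\begin{equation}\label{orbits}
\bigoplus_z K_*(B\rtimes_r G_z)\cong\pi_*\bK_B(Z).
\end{equation}

The restriction of $\bK_B$ to the orbit category $\Or(G)$ is the spectrum which defines the assembly map; see \cite[Section 4]{Kranz} and \cite[Section 4.3]{Len}. (The latter first forms the additive completion, which does not change $K$-theory.) The groups $H_*^G(X;B)$ are the homotopy groups of $\operatorname{map}_G(-,X)_+\wedge_{\Or(G)}\bK_B$, and similarly for $G$-CW-pairs \cite{DL}.

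\begin{definition}
Write $E=E_\calf G$, and let $CE$ be the cone on $E$. The \emph{obstruction groups} of $B$ are $\calo_*(B)=H_*^G(CE,E;B)$.
\end{definition}

They fit into a long exact sequence
\begin{equation}\label{les}
\cdots\to H_i^G(E;B)\xrightarrow{\operatorname{A}_\calf}K_i(B\rtimes_r G)\to\calo_i(B)\xrightarrow{\ \partial\ }H_{i-1}^G(E;B)\to\cdots,
\end{equation}
so our task is to show that they vanish.

\subsection{Changing the coefficients}

\begin{prop}\label{formal}
Let $(X,Y)$ be a $G$-CW-pair.
\begin{enumerate}
\item An equivariant $*$-homomorphism which induces isomorphisms on $K_*(-\rtimes_r L)$ for all subgroups $L\subset G$ induces an isomorphism on $H_*^G(X,Y;-)$.
\item A semisplit extension of coefficients induces a natural long exact sequence for $H_*^G(X,Y;-)$. In particular, there is a natural isomorphism
\[
\Sigma\colon H_i^G(X,Y;B)\to H_{i-1}^G(X,Y;S\otimes B),
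\]
which commutes up to sign with the boundary maps of pairs.
\item If $V$ is a $G$-set with isotropy in $\calf$, then $\calo_*(c_0(V)\otimes B)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{orbits}, we have a weak equivalence of $\Or(G)$-spectra in (i) and a fibre sequence of $\Or(G)$-spectra in (ii). Smashing over $\Or(G)$ with a $G$-CW-pair preserves both. The map $\Sigma$ is the boundary map for $S\otimes B\to C_0([0,1))\otimes B\to B$, whose middle term is equivariantly contractible.

For (iii), consider the functor $B[Z\times V]\to(c_0(V)\otimes B)[Z]$ which sends $(z,v)$ to $z$, and $bu_g\colon(z,v)\to(gz,gv)$ to $(\delta_{gv}\otimes b)u_g$. It is natural in $Z$. For $Z=G/L$, the $G$-orbits of $Z\times V$ correspond to the $L$-orbits $Lv$ of $V$. By \eqref{orbits}, the induced map on $K$-groups is the sum over these orbits of the maps induced by the corner embeddings
\[
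B\rtimes_r L_v\longrightarrow(c_0(Lv)\otimes B)\rtimes_r L\cong\calk(\ell^2(Lv))\otimes(B\rtimes_r L_v).
\]
Hence $\bK_B(-\times V)\to\bK_{c_0(V)\otimes B}$ is a weak equivalence of $\Or(G)$-spectra.

A $G$-homology theory given by a functor to spectra is determined by the restriction of that functor to orbits \cite[Section 6]{DL}, and $\bK_B$ takes disjoint unions to wedges by \eqref{orbits}. So the homology theory of $\bK_B(-\times V)$ is $X\mapsto H_*^G(X\times V;B)$, and the assembly map for $c_0(V)\otimes B$ is the map induced by the projection $E\times V\to V$. This projection is a $G$-homotopy equivalence, because $E^L$ is contractible whenever $V^L$ is nonempty.
\end{proof}

\section{Swan group actions on crossed products}\label{sec:swan}

For a finite group $F$, the unitary Swan group $\Sw^u(F)$ of \cite{Len} is the complex representation ring. We need the induction theorems of Brauer and Artin \cite[Chapters 9 and 10]{Serre}.

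\begin{thm}\label{induction}
In $\Sw^u(F)$, the element $1$ is an integral linear combination of representations induced from elementary subgroups. The element $|F|\cdot1$ is an integral linear combination of representations induced from cyclic subgroups.
\end{thm}

For a $G$-$C^*$-algebra $D$ and a subgroup $H\subset G$ of finite index, let
\[
\iota_H\colon K_*(D\rtimes_r G)\to K_*((C(G/H)\otimes D)\rtimes_r G)
\]
be induced by the inclusion of the constant functions.

\begin{prop}\label{detect}
Let $\alpha\colon G\to F$ be an epimorphism onto a finite group, and let $x\in K_*(D\rtimes_r G)$. If $\iota_H(x)=0$ for all preimages $H$ of elementary subgroups, then $x=0$. If $\iota_H(x)=0$ for all preimages $H$ of cyclic subgroups, then $|F|\cdot x=0$.
\end{prop}

\begin{proof}
Let $\rho$ be a finite-dimensional unitary representation of $F$ on $W$, regarded as a representation of $G$. By \eqref{untwist}, there is a $*$-homomorphism
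\[
D\rtimes_r G\to(\End(W)\otimes D)\rtimes_r G\cong\End(W)\otimes(D\rtimes_r G),\qquad du_g\mapsto\rho(g)\otimes du_g .
\]
It induces an endomorphism $x\mapsto\rho\cdot x$ of $K_*(D\rtimes_r G)$. This depends only on the isomorphism class of $\rho$, is additive in $\rho$, and is the identity for $\rho=1$.

Suppose that $\rho$ is induced from $C\subset F$, and put $H=\alpha^{-1}(C)$. Then $W$ is an orthogonal sum of subspaces indexed by $F/C=G/H$, which $G$ permutes accordingly. The projections onto them define a unital equivariant $*$-homomorphism $C(G/H)\to\End(W)$. Thus $x\mapsto\rho\cdot x$ factors through $\iota_H$. Now apply Theorem~\ref{induction}.
\end{proof}

\section{The core of the proof}\label{sec:core}

\subsection{A mapping cone}

From now on let $V=\coprod_{L\in\calf}G/L$. Its isotropy lies in $\calf$, and every $L\in\calf$ fixes a point of $V$. Add a $G$-fixed point $*$, and let $\calk=\calk(\ell^2(V\sqcup\{*\}))$, with the action coming from the permutation representation. We view $c_0(V)\subset\calk$ as the diagonal operators which vanish on $\delta_*$, and write $e_*$ for the projection onto $\delta_*$.

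\begin{definition}
Let $P$ be the $G$-$C^*$-algebra
\[
P=\{\xi\in C_0([0,1),\calk)\mid\xi(0)\in c_0(V)\},
\]
and let $j\colon S\to P$ be the equivariant $*$-homomorphism $j(\phi)(s)=\phi(s)e_*$.
\end{definition}

Every $v\in V$ gives a null-homotopy of $j$: rotate $\delta_*$ to $\delta_v$, and then slide $\phi$ out through the end $s=0$. In formulas, let $e_{v,r}$ be the projection onto $\cos(\pi r/2)\delta_*+\sin(\pi r/2)\delta_v$. Extend the functions in $S$ by zero, and define $*$-homomorphisms $\eta_{v,r}\colon S\to P$ by
\[
\eta_{v,r}(\phi)(s)=\begin{cases}\phi(s)\,e_{v,r}&\text{if }0\leq r\leq1,\\ \phi(s+r-1)\,e_{v,1}&\text{if }r\geq1.\end{cases}
\]
The value at $s=0$ lies in $c_0(V)$, since $\phi(0)=0$ and $e_{v,1}\in c_0(V)$. We have
\begin{equation}\label{eta}
\eta_{v,0}=j,\qquad\eta_{v,r}=0\ \text{ for }r\geq2,\qquad g\cdot\eta_{v,r}(\phi)=\eta_{gv,r}(\phi).
\end{equation}
Moreover, $\|e_{v,r}-e_{v,r'}\|\leq\frac\pi2|r-r'|$ and $\phi$ is uniformly continuous. Hence
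\begin{equation}\label{omega}
\omega_\phi(\delta):=\sup\{\|\eta_{v,r}(\phi)-\eta_{v,r'}(\phi)\|\mid v\in V,\ |r-r'|\leq\delta\}\longrightarrow0\quad\text{as }\delta\to0 .
\end{equation}

\subsection{The strategy}

For every $G$-CW-pair define
\[
J=(j\otimes\id_B)_*\circ\Sigma\colon H_i^G(X,Y;B)\to H_{i-1}^G(X,Y;P\otimes B).
\]
It commutes, up to sign, with the long exact sequences of pairs, and in particular with \eqref{les}. By naturality of $\Sigma$, its iterates are $J^k=(j^{\otimes k}\otimes\id_B)_*\circ\Sigma^k$.

\begin{lem}\label{J}
Let $B$ be a $G$-$C^*$-algebra.
\begin{enumerate}
\item The map $J\colon\calo_i(B)\to\calo_{i-1}(P\otimes B)$ is an isomorphism.
\item Every element of $H_*^G(E;B)$ is annihilated by some power of $J$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $j\otimes\id_B$ is the composite
\[
S\otimes B\to S\otimes\calk\otimes B\to P\otimes B .
\]
As $\delta_*$ is fixed, \eqref{untwist} shows that the first arrow becomes a corner embedding on every crossed product. So it is an isomorphism on $\calo_*$ by Proposition~\ref{formal}(i). The second arrow is the inclusion of the ideal in the extension
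\[
0\to S\otimes\calk\otimes B\to P\otimes B\to c_0(V)\otimes B\to0
\]
given by evaluation at $0$. Multiplication by the function $1-s$ is a section which makes this extension semisplit. By Proposition~\ref{formal}(ii) and (iii), the second arrow is an isomorphism on $\calo_*$ as well.

(ii) If $L\in\calf$ fixes $v\in V$, then $r\mapsto\eta_{v,r}$ is an $L$-equivariant null-homotopy of $j$. So $j\otimes\id_B$ induces zero on $K_*(-\rtimes_r L)$. For the skeleta $E^d$ of $E$, the functor $H_*^G(E^d,E^{d-1};-)$ is a direct sum of shifts of such functors, and hence $J$ vanishes on it. Thus $J$ maps $H_*^G(E^d;B)$ into the image of $H_*^G(E^{d-1};P\otimes B)$. By induction, $J^{d+1}$ vanishes on $H_*^G(E^d;B)$ for all $B$. Every element of $H_*^G(E;B)$ comes from some skeleton.
\end{proof}

Now let $G$ be a Farrell--Hsiang group with dimension bound $N$, and fix an odd integer $m>N$. We will see in Theorem~\ref{nilpotence} that
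\begin{equation}\tag{$\star$}\label{star}
j^{\otimes m}\otimes\id_B\ \text{ induces zero on }K_*(-\rtimes_r G)\text{ for every }B .
\end{equation}
This implies the main theorem.

\begin{thm}\label{main}
Given \eqref{star}, we have $\calo_*(A)=0$ for every $G$-$C^*$-algebra $A$.
\end{thm}

\begin{proof}
Let $y\in\calo_*(A)$. By Lemma~\ref{J}(ii), there is $k$ with $J^k\partial y=0$. By \eqref{les}, the element $J^ky$ is the image of some $x\in K_*((P^{\otimes k}\otimes A)\rtimes_r G)$. Applying \eqref{star} to $B=P^{\otimes k}\otimes A$ gives $J^mx=0$, and so $J^{m+k}y=0$. By Lemma~\ref{J}(i), $y=0$.
\end{proof}

It remains to prove \eqref{star}, which takes up the next two sections.

\section{The null-homotopy}\label{sec:null}

Let $H\subset G$ be a subgroup and $Y$ a simplicial $H$-complex of dimension less than $m$ with isotropy in $\calf$. We will construct null-homotopies of $j^{\otimes m}$ parametrized by the points of $Y$.

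List the barycentric coordinates of $y\in Y$ in decreasing order, padded with zeros:
\[
y_1\geq y_2\geq\dots\geq y_m\geq y_{m+1}=0 .
\]
For $1\leq i\leq m$ put $r_i(y)=y_i-y_{i+1}$. If $r_i(y)>0$, the vertices carrying the $i$ largest coordinates are uniquely determined and span a simplex $\sigma_i(y)$. Up to scaling, the $r_i(y)$ are the coordinates of $y$ in the barycentric subdivision.

\begin{lem}\label{gaps}
Let $y,y'\in Y$ with $d^1(y,y')\leq\delta$.
\begin{enumerate}
\item There is an $i$ with $r_i(y)\geq1/m^2$.
\item For all $i$ we have $|r_i(y)-r_i(y')|\leq2\delta$.
\item If $\sigma_i(y)$ and $\sigma_i(y')$ are both defined and are different, then $r_i(y)+r_i(y')\leq\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $\sum_i i\,r_i(y)=\sum_iy_i=1$. No coordinate changes by more than $\delta$ from $y$ to $y'$, so neither does the $i$-th largest one; this gives (ii). In (iii) the two simplices have the same number of vertices, so we can pick vertices $u\in\sigma_i(y)\setminus\sigma_i(y')$ and $u'\in\sigma_i(y')\setminus\sigma_i(y)$. Then
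\[
r_i(y)+r_i(y')\leq\bigl(y(u)-y(u')\bigr)+\bigl(y'(u')-y'(u)\bigr)\leq d^1(y,y').\qedhere
\]
\end{proof}

The stabilizer of each simplex lies in $\calf$, so we can choose an $H$-map $\kappa$ from the set of simplices of $Y$ to $V$. For $t\in[0,1]$ and $y\in Y$ define the $*$-homomorphism
\[
\theta_{t,y}=\bigotimes_{i=1}^m\eta_{\kappa(\sigma_i(y)),\;2m^2t\,r_i(y)}\colon S^{\otimes m}\to P^{\otimes m},
\]
where the $i$-th factor is understood to be $j$ if $r_i(y)=0$.

\begin{prop}\label{null}
These maps have the following properties.
\begin{enumerate}
\item For each $y$, the path $t\mapsto\theta_{t,y}$ is a homotopy from $j^{\otimes m}$ to $0$.
\item For $h\in H$ and $a\in S^{\otimes m}$ we have $h\cdot\theta_{t,y}(a)=\theta_{t,hy}(a)$.
\item For $a\in S^{\otimes m}$ and $\varepsilon>0$ there is $\delta>0$, independent of $H$, $Y$, $\kappa$ and $t$, such that
\[
d^1(y,y')\leq\delta\quad\Longrightarrow\quad\|\theta_{t,y}(a)-\theta_{t,y'}(a)\|\leq\varepsilon .
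\]
\end{enumerate}
The same holds for matrices over $S^{\otimes m}$, with $\theta_{t,y}$ applied to each entry.
\end{prop}

\begin{proof}
Since $*$-homomorphisms are linear and contractive, it suffices to consider elementary tensors $a=\phi_1\otimes\dots\otimes\phi_m$ with $\|\phi_i\|\leq1$.

Continuity in $t$ follows from \eqref{omega}. At $t=0$ all factors are $j$. At $t=1$, Lemma~\ref{gaps}(i) provides a factor whose parameter is at least $2$, and this factor vanishes. This proves (i). Part (ii) follows from \eqref{eta}, since $r_i(hy)=r_i(y)$ and $\sigma_i(hy)=h\sigma_i(y)$.

For (iii), let $d^1(y,y')\leq\delta$ and compare the $i$-th factors. Suppose first that $\sigma_i(y)=\sigma_i(y')$, or that one of the two is undefined. Then both factors have the form $\eta_{v,r}$ with the same $v$, and their parameters differ by at most $4m^2\delta$ by Lemma~\ref{gaps}(ii). In the remaining case, both parameters are at most $2m^2\delta$ by Lemma~\ref{gaps}(iii), so both factors send $\phi_i$ to within $\omega_{\phi_i}(2m^2\delta)$ of $j(\phi_i)$. Changing one factor at a time, we get
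\[
\|\theta_{t,y}(a)-\theta_{t,y'}(a)\|\leq2\sum_{i=1}^m\omega_{\phi_i}(4m^2\delta).
\]
The right-hand side depends only on $a$ and $\delta$, and tends to zero with $\delta$.
\end{proof}

\section{Nilpotence}\label{sec:nil}

Let $B$ and $Q$ be $G$-$C^*$-algebras with $B$ unital. The unital algebra $(Q^+\otimes B)\rtimes_r G$ contains $Q^+$ and $B\rtimes_r G$ as subalgebras and $(Q\otimes B)\rtimes_r G$ as an ideal. The products below are formed in this algebra. Invariant elements of $Q$ commute with $B\rtimes_r G$.

\begin{lem}\label{almost}
For every projection $p\in B\rtimes_r G$ there are a finite set $R\subset G$ and $\varepsilon>0$ with the following property. Let $Q$ be any $G$-$C^*$-algebra and $(c_t)_{t\in[0,1]}$ a continuous path in $Q$ such that each $1+c_t$ is unitary, $c_0$ is $G$-invariant, $c_1=0$, and
\[
\|\gamma\cdot c_t-c_t\|\leq\varepsilon\qquad\text{for all }\gamma\in R,\ t\in[0,1].
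\]
Then the unitary $1+c_0p$ represents zero in $K_1((Q\otimes B)\rtimes_r G)$.
\end{lem}

\begin{proof}
Choose a finite sum $\sum_{\gamma\in R}b_\gamma u_\gamma$ within $1/4$ of $p$, and choose $\varepsilon$ with $\varepsilon\sum\|b_\gamma\|\leq1/4$. Put $w_t=1+c_t$. Since $[w_t,b_\gamma u_\gamma]=\bigl((c_t-\gamma\cdot c_t)\otimes b_\gamma\bigr)u_\gamma$, we have $\|[w_t,p]\|\leq3/4$. Therefore
\[
\|p-(pw_tp)^*(pw_tp)\|=\|(1-p)w_tp\|^2\leq\|[w_t,p]\|^2<1,
\]
and likewise with $w_t^*$ in place of $w_t$. So $pw_tp$ is invertible in the corner defined by $p$. Hence
\[
pw_tp+(1-p)=1+pc_tp
\]
is a path of invertible elements in the unitalization of $(Q\otimes B)\rtimes_r G$. It leads from $1+c_0p$ to $1$.
\end{proof}

\begin{thm}\label{nilpotence}
Let $G$ be a Farrell--Hsiang group with respect to $\calf$ with dimension bound $N$, and let $m>N$ be odd. For every $G$-$C^*$-algebra $B$, the map
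\[
(j^{\otimes m}\otimes\id_B)_*\colon K_*((S^{\otimes m}\otimes B)\rtimes_r G)\to K_*((P^{\otimes m}\otimes B)\rtimes_r G)
\]
is zero.
\end{thm}

\begin{proof}
Replacing $B$ by $B\otimes S$ interchanges the two degrees, so it suffices to treat $K_1$. The extension $B\to B^+\to\mathbb C$ splits equivariantly, so the target for $B$ embeds in the target for $B^+$. We may therefore assume that $B$ is unital.

As $m$ is odd, $K_1(S^{\otimes m})\cong\mathbb Z$ is generated by a unitary $1+a$ with $a\in M_k(S^{\otimes m})$ for some $k$. By Bott periodicity \cite[Chapter 4]{HR}, the group $K_1(S^{\otimes m}\otimes(B\rtimes_r G))$ is generated by the unitaries $1+a\otimes p$, where $p$ is a projection in some matrix algebra over $B\rtimes_r G$. Fix such a $p$. After replacing $B$ by a matrix algebra over $B$, we may assume $p\in B\rtimes_r G$. With $Q_0=M_k(P^{\otimes m})$, we have to show that
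\[
x=[1+j^{\otimes m}(a)\,p]\in K_1((Q_0\otimes B)\rtimes_r G)
\]
vanishes.

Choose $R$ and $\varepsilon$ for $p$ as in Lemma~\ref{almost}. Then choose $\delta$ for $a$ and $\varepsilon$ as in Proposition~\ref{null}(iii). Finally, choose $n$ such that $1/n\leq\delta$ and $d_G(1,\gamma)\leq n$ for all $\gamma\in R$.

Let $H$ be the preimage under $\alpha_n$ of an elementary subgroup of $F_n$, and form the maps $\theta_{t,y}$ for $Y=E_H$. Define $c_t\in C(G/H)\otimes Q_0$ by
\[
c_t(gH)=g\cdot\theta_{t,f_H(g^{-1})}(a).
\]
This does not depend on the representative $g$, by Proposition~\ref{null}(ii) and the equivariance of $f_H$. Each $1+c_t$ is unitary, because the $\theta_{t,y}$ are $*$-homomorphisms. By Proposition~\ref{null}(i) and the finiteness of $G/H$, the path $c_t$ is continuous and leads from the constant function $j^{\otimes m}(a)$, which is $G$-invariant, to $0$. For $\gamma\in R$ we have
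\[
(\gamma\cdot c_t)(gH)=\gamma\cdot c_t(\gamma^{-1}gH)=g\cdot\theta_{t,f_H(g^{-1}\gamma)}(a).
\]
Since $d_G(g^{-1}\gamma,g^{-1})\leq n$, the points $f_H(g^{-1}\gamma)$ and $f_H(g^{-1})$ have distance at most $\delta$. Hence $\|\gamma\cdot c_t-c_t\|\leq\varepsilon$.

Lemma~\ref{almost}, applied to $Q=C(G/H)\otimes Q_0$, now gives $\iota_H(x)=0$. This holds for every $H$ as above, so $x=0$ by Proposition~\ref{detect}.
\end{proof}

This establishes \eqref{star} and completes the proof of the main theorem.

\begin{rem}
The uniform bound on the dimensions is what allows us to fix $m$, and with it the element $a$, before choosing $n$. This order of choices takes the place of the stability theorem of \cite{Len}.
\end{rem}

\section{Rational results}\label{sec:rat}

The variants in \cite[Chapter 9]{Len} require no further work.

\begin{definition}
We call $G$ a \emph{rational Farrell--Hsiang group} with respect to $\calf$ if it satisfies the definition in the preface with ``cyclic'' in place of ``elementary''.
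\end{definition}

\begin{thm}
For such a group, $\operatorname{A}_\calf$ is a rational isomorphism for every $A$. If a prime $\ell$ divides none of the orders $|F_n|$, then $\operatorname{A}_\calf$ is an isomorphism after localization at $\ell$.
\end{thm}

\begin{proof}
The proof of Theorem~\ref{nilpotence} gives $\iota_H(x)=0$ for all preimages $H$ of cyclic subgroups of $F_n$. By Proposition~\ref{detect}, $|F_n|\cdot x=0$. So the image of the map in Theorem~\ref{nilpotence} consists of elements of finite order, and these orders are prime to $\ell$ in the second case. In the proof of Theorem~\ref{main}, the same is then true of $J^{m+k}y$, and hence of $y$. Thus $\calo_*(A)$ vanishes after tensoring with $\mathbb Q$, respectively $\mathbb Z_{(\ell)}$.
\end{proof}

\section*{Abstract}

Lenhardt proved that a Farrell--Hsiang group with respect to a family of subgroups satisfies the Baum--Connes conjecture, with arbitrary coefficients, with respect to that family. We give a short proof which uses no controlled topology. The contracting maps in the definition yield explicit, almost invariant null-homotopies of a tensor power of a single $*$-homomorphism. Together with Brauer induction, these force the obstruction groups of the assembly map to vanish.

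\end{document}
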